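# Snake problems on groups that coarsely contain a Euclidean or hyperbolic plane

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $G$ be a group with a finite generating set $S$. A *tileset* is a finite set $A$ with a set of triples $(a,a',s)\in A\times A\times(S\cup S^{-1})$, closed under $(a,a',s)\mapsto(a',a,s^{-1})$. A *snake* is an injective map $\omega:I\to G$ with a map $\zeta:I\to A$ such that, whenever $i,i+1\in I$, some triple $(\zeta(i),\zeta(i+1),s)$ satisfies $\omega(i+1)=\omega(i)s$.

The *infinite snake problem* asks whether a given tileset has a snake with $I=\mathbb Z$. The *ouroboros problem* asks for one with $I=\mathbb Z/n$, for some $n\ge3$.

### Previous results

Both problems are undecidable on $\mathbb Z^2$ with its standard generators [AKKR, K02]. Aubrun and Bitar [AB] proved that they are decidable on virtually free groups, and undecidable in these cases:

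- on $\mathbb Z^d$, $d\ge2$, for every generating set;
- on $(G,S\cup\{g\})$, where $g$ is central of infinite order and $G/\langle g\rangle$ is not torsion;
- hence on each virtually nilpotent group that is not virtually cyclic, for *some* generating set.

Bartholdi and Salo [BS] constructed a group that is not virtually free and has decidable infinite snake problem. They note that it is unclear whether snake problems depend on the generating set.

Barbieri and Bitar [BB] recently reduced the domino problem to the *strong directed* snake problem, provided $(G,S)$ carries a suitable space-filling tileset. That variant is at least as hard as ours [BS]. For groups quasi-isometric to $\mathbb H^d$ they construct an effective space-filling subshift, which is less than their reduction requires. They also give a conditional reduction to injectivity of cellular automata, a problem that Margenstern [M] had treated on the heptagonal tiling of $\mathbb H^2$.

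### New results

A map $f$ is a *coarse embedding* if $\rho_-(d(x,y))\le d(f(x),f(y))\le\rho_+(d(x,y))$ for some nondecreasing functions $\rho_\pm$ tending to infinity. Hardness refers to many-one reductions.

**Theorem 1.** *Let $G$ be a finitely generated group into which $\mathbb R^2$ or $\mathbb H^2$ coarsely embeds. For every finite generating set of $G$, the infinite snake problem is $\Pi^0_1$-hard and the ouroboros problem is $\Sigma^0_1$-hard.*

Nothing is assumed about the centre, a presentation, or the word problem. The groups for which [AB] proves undecidability all contain $\mathbb Z^2$, so the added generator is never needed. The theorem also covers groups with no $\mathbb Z^2$ subgroup, such as hyperbolic surface groups.

**Corollary 2.** *Let $S$ be any finite generating set of $G$.*

1. *Suppose $G$ is hyperbolic, CAT(0), or virtually polycyclic. If $G$ is virtually free, both problems are decidable. Otherwise they are $\Pi^0_1$-complete and $\Sigma^0_1$-complete respectively.*
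2. *Both problems are undecidable if $G$ contains a one-ended hyperbolic group, a Baumslag–Solitar group, or a direct product of two infinite finitely generated groups.*

**Corollary 3.** *For $G$ as in Theorem 1, injectivity of cellular automata over $G$ is $\Sigma^0_1$-hard. If $G$ is also amenable, surjectivity is $\Pi^0_1$-hard.*

By [BS], the hypothesis of Theorem 1 cannot be weakened to "not virtually free". We do not settle whether it can for finitely presented groups.

### Method

We follow Kari's strategy of forcing a plane-filling curve [K94], using hierarchical labels in the style of Robinson and Mozes. Two new difficulties arise.

First, the snake must guess the embedded plane as it moves, so it can rely only on contacts that follow from relations it has already checked. Section 3 constructs a Peano curve that is rigid under this restriction. In the hyperbolic case, counters of all levels must share the same memory. Each restores the digits it borrows, as in catalytic computation [B+].

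Second, the snake can communicate with itself only by colliding, as in [AKKR], and a collision gadget may need more bits to describe than it transmits. Section 4 overcomes this by standardising the gadgets, an idea related to the low-complexity tilings of [DLS]. Recording a coarse map by its increments follows Cohen [C].

## 2. The tilings $X_b$

For $b\ge1$, let $X_b$ be the tiling by the *cells*
$$[ib^{-n},(i+1)b^{-n}]\times[n,n+1],\qquad i\in\mathbb Z,\ n\ge0,$$
with the second coordinate pointing down. The cells with a given $n$ form a *layer*. We also regard $X_b$ as a plane graph whose vertices are the corners of cells. A cell has a top edge, a left edge, a right edge and $b$ bottom edges.

The graph $X_1$ coarsely embeds in $\mathbb R^2$. For $b>1$, the map $(x,n)\mapsto(x,b^{-n})$ coarsely embeds $X_b$ in the upper half-plane $\mathbb H^2$.

A *rectangle* is a rectangular union of cells. It is determined combinatorially by its height and its *width*, the number of its top edges. The rectangles of height $h$ and width $D$ tile $X_b$ in the pattern of $X_{b^h}$.

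A *Wang set* $\mathcal W$ is a finite set of colourings of the edges of a cell. By compactness, it tiles $X_b$ if and only if it tiles every rectangle.

**Lemma 4.** *Fix $b\ge1$.*

*(a) It is $\Pi^0_1$-hard to decide whether a Wang set tiles $X_b$.*

*(b) From a Turing machine one can compute a Wang set containing an all-white tile, and a subset of it for each of the four corners, with the following properties. If some rectangle has a tiling whose corner tiles lie in these subsets, the machine halts. If it halts, every sufficiently high and wide rectangle has such a tiling with white top, left and right sides.*

*Proof.* (a) This is Kari's construction [K16]; see also [ABM]. Consider finitely many disjoint closed unit squares $U_k\subset\mathbb R^2$ with integer corners, and rational affine maps $f_k(x)=L_kx+a_k$. It is $\Pi^0_1$-hard to decide whether there is an infinite orbit $x_n\in U_{k_n}$, $x_{n+1}=f_{k_n}(x_n)$. This follows from the reductions in [H] and [K16].

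Take the tiles with top colour a corner $y$ of some $U_k$, bottom colours $z_1,\dots,z_b$ that are corners of the squares, and left and right colours $(k,c)$ and $(k,c')$, where
$$f_k(y)+c=(z_1+\dots+z_b)/b+c'.$$
An infinite orbit gives a tiling in which cell $(n,i)$ has
$$y=\lfloor(i+1)x_n\rfloor-\lfloor ix_n\rfloor,\qquad c=L_{k_n}\lfloor ix_n\rfloor+ia_{k_n}-\lfloor ibx_{n+1}\rfloor/b .$$
These vectors $c$ have computably bounded size and denominators, so we restrict $c,c'$ to a computable finite set. Conversely, given a tiling, average the top colours of the cells $0\le i<Nb^n$ in each layer $n$. A subsequential limit as $N\to\infty$ is an infinite orbit.

(b) Use a deterministic machine on a one-way tape that halts by idling forever on the first square.

The two upper corner tiles start and finish a line of initial tiles with white tops. This line writes the initial configuration, with marks on its first and last squares. In later layers, a cell receiving a tape square on its top edge writes the updated square on its first bottom edge. All other bottom edges get a spacer colour.

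Vertical edges carry the usual head signals, or white for no signal. A cell with a spacer on top has spacers below and passes signals across. No signal is allowed to the left of the first marked square or to the right of the last. Thus successive layers show successive configurations. Require the lower left tile to show the halting state, and put no condition on the lower right tile. ∎

## 3. A self-checking Peano curve

Fix an odd $b\ge1$ and a Wang set $\mathcal W$ with four corner subsets, possibly empty. Put $B_j=b^{3^j}$ and $W_0=1$. Put $W_{j+1}=B_jW_j$ if $b>1$, and $W_{j+1}=3W_j$ if $b=1$.

Our rules describe the following *model*. A block of level $j$ is a rectangle of height $3^j$ and width $W_j$. A block of level $j+1$ is divided by two horizontal *cuts* into three *rows* of level $j$, with indices $t=0,1,2$ from the top. Each row is divided by vertical cuts into blocks of level $j$. The row of index $t$ has $B_j^{t+1}$ blocks if $b>1$, and three if $b=1$.

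### 3.1 The rules

Each vertex has a *kind*, H or V. At an H vertex the horizontal edges *pass* and the vertical edges *stop*. At a V vertex the reverse holds.

The *ends* of a block are its left and right sides, and the ends of a row are its top and bottom. An end is *inner* if both its corners have kind H (for a block) or both have kind V (for a row). Otherwise it is *outer*.

**Shapes.** There are block shapes and row shapes. A shape records the kinds of four corners, a set of *flagged* corners, an index $t\in\{0,1,2\}$ and a level parity $\lambda\in\mathbb Z/2$. A block shape also records a position parity $\pi\in\mathbb Z/2$ and a *clock* $\kappa\in\{0,\dots,b^3+2\}$. A block shape with four flagged corners is a *root*. We require:

- **(S1)** A block shape has at least one inner end, and has $\pi=0$ if it has an outer end. A row shape has inner top exactly when $t\ne0$, and inner bottom exactly when $t\ne2$.
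- **(S2)** Except in a root, no corner of an inner end is flagged.

**Types.** A type is a pair $\tau=(\sigma,\sigma^+)$ of shapes, one for a block and one for a row, in either order. It describes a rectangle and its parent. The corners of each outer end of $\sigma$ must have the same kinds and flags in $\sigma^+$. If $\sigma$ is a block shape, $\sigma^+$ has the same $t$ and $\lambda$. If $\sigma$ is a row shape, $\sigma^+$ has the opposite $\lambda$. The attributes of $\tau$, such as $t(\tau)$, are those of $\sigma$.

**Edge labels.** Every edge carries a Wang colour and a *cut label* $(\tau',\tau'';\tau)$. Here $\tau'$ is the *child type* to the left of or above the edge, $\tau''$ is the child type on the other side, and $\tau$ is the *parent type*. We require:

- The second components of $\tau'$ and $\tau''$ equal the first component of $\tau$.
- On a vertical edge, $\tau'$ and $\tau''$ are block types with different $\pi$.
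- On a horizontal edge, they are row types with $t(\tau'')=t(\tau')+1$, as integers.

The *index* of a vertical edge is $t(\tau)$. Its *signature* records whether the left end of $\tau'$ is outer and whether the right end of $\tau''$ is outer.

A vertical edge also carries digit vectors $x$ on its left and $y$ on its right, and carries $c,c'\in\{0,1,2\}$ at its top and bottom. A digit vector has one coordinate for each pair $(t,\lambda)$, holding a digit in base $b^{3(t+1)}$. In the coordinate given by the parent type we require
$$x+c=y+b^{3(t+1)}c'.$$
In the other five coordinates we require $x=y$.

**Stars.** A star consists of a kind and labels for the edges at a vertex. The upper edge may be absent if the kind is H. We require:

- **(V1)** The two passing edges have the same cut label.
- **(V2)** Let a stopping edge have parent type $\tau$. Suppose the end of $\tau$ that this edge runs into is inner. (An edge above the vertex runs into the bottom end, and similarly in the other directions.) Then $\tau$ is the child type of the passing edges on that side.
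- **(V3)** At an H vertex, the lower edge has $c=0$. At a V vertex, the carry $c$ of the lower edge equals the carry $c'$ of the upper edge, unless the parent type of the left edge has inner right end. In that exceptional case, let $(\tau',\tau'';\tau)$ be the passing label.
  - If the left edge has child indices $0,1$, then $c=2$ if the left end of $\tau'$ is outer, and $c=1$ otherwise.
  - If it has child indices $1,2$, then $c=0$ and $\kappa(\tau'')=\kappa(\tau')+c'$.
- **(V4)** (Only for $b>1$.) Suppose the upper edge at an H vertex has index 2 and parent type $(\sigma,\sigma^+)$. Then the lower edge has index $t(\sigma^+)+1 \bmod 3$. If $t(\sigma^+)=2$, the two edges have the same signature.

**Labelled cells.** A labelled cell has a block type $\tau$ and a star at each vertex. The stars agree on the edges of the cell, and those at the $b-1$ interior bottom vertices have no upper edge. We require:

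- **(C1)** The corners have the kinds recorded in $\tau$. If an end is inner, its cut label has $\tau$ as the child type on the side of the cell, and satisfies $\kappa(\tau'')>\kappa(\tau')$.
- **(C2)** The vector $y$ of the left edge equals the vector $x$ of the right edge.
- **(C3)** At the $k$-th interior bottom vertex, the lower edge has index $t(\tau)+1\bmod3$. If $t(\tau)=2$, its signature is the pair of truth values $(k=1,\ k=b-1)$.
- **(C4)** The Wang colours form a tile of $\mathcal W$ that lies in the subset for each flagged corner.

A *patch* is a rectangle of labelled cells whose stars agree at common vertices.

### 3.2 Boxes

A *box of rank 0* is a labelled cell with its type. A *box of rank $r+1$ and type $\tau$* is a patch made of an odd number $n\ge3$ of boxes of rank $r$, its *children*, placed end to end so that:

- the common ends of consecutive children, called *cuts*, are inner, and the two remaining ends are outer;
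- each edge of the cut between children $Q',Q''$ has cut label $(\tau(Q'),\tau(Q'');\tau)$.

Boxes of ranks $2j$ and $2j+1$ are called blocks and rows of level $j$. A block of positive level has three rows, with indices $0,1,2$. So a block of level $j$ has height $3^j$ and width at least $3^j$. Its width need not be that of the model.

**Lemma 5.** *Let $Q$ be a box.*

*(a) Its type records the kinds of its corners, and the flags that its corner cells have at those corners.*

*(b) Each side of $Q$ passes at all its interior vertices, and so has a constant cut label.*

*(c) On an inner end of $Q$, the child type on the side of $Q$ is $\tau(Q)$.*

*Proof.* Parts (a) and (b) follow by induction on rank. For (a), each corner of $Q$ lies on an outer end of a child, and the definition of a type applies. For (b), the sides of consecutive children meet at corners of inner ends, which have the required kind; then use (V1). Part (c) is (C1) in rank 0. In higher rank, a cut of $Q$ stops at an interior vertex of the end, and (V2) applies. ∎

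When $b>1$, a short row could lie under a tiny part of a long row. The next lemma shows that it still detects the index of the long row.

**Lemma 6.** *Let $b>1$, and let $U,L$ be rows of level $j$. Suppose the bottom of $U$ and the top of $L$ start at a common corner, run in the same direction, and have equal stars along their overlap $I$.*

*(a) For $0\le i<j$, the corners in $I$ of the level-$i$ blocks of $U$ are exactly the corners in $I$ of the level-$(i+1)$ blocks of $L$.*

*(b) $t(L)\equiv t(U)+1\pmod 3$.*

*Proof.* Let $A_i$ and $A'_i$ be the sets of corners in $I$ of level-$i$ blocks of $U$ and of $L$. Let $A_{-1}$ be the set of all vertices of $I$, and $A'_{j+1}$ the set of corners of $L$ in $I$. Then $A_{-1}=A'_0$.

Suppose $A_{i-1}=A'_i$ for some $0\le i\le j$. List this set as $v_0,v_1,\dots$, starting from the common corner. It contains both endpoints of $I$. If $v_k$ lies in both $A_i$ and $A'_{i+1}$, then $v_{k+1}$ lies in neither, because $b\ge3$ and rows have at least three blocks. This applies to $k=0$.

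Suppose $v_k$ lies in neither set. It is then interior to the bottom of a level-$i$ block $Q$ of $U$. If $i>0$, it is the foot of a cut of the bottom row of $Q$. It is also the top of a cut of a level-$i$ row $R$ in $L$. By (V4), or (C3) if $i=0$, we have $t(R)\equiv t(Q)+1$. For $i=j$ and $k=1$ this is (b).

If $i<j$, then $Q$ lies in the bottom row of a block, so $t(Q)=2$. The signature condition now says that $v_{k+1}\in A_i$ if and only if $v_{k+1}\in A'_{i+1}$. Induction on $k$ gives $A_i=A'_{i+1}$, which continues the induction on $i$ and proves (a). ∎

**Lemma 7.** *For each $j$ there is a bound on the number $n$ of level-$j$ blocks $Q_1,\dots,Q_n$ that can stand side by side in a patch with all common ends inner. If $b=1$, then $n\le4$.*

*Proof.* By Lemma 5(c), the end shared by $Q_k$ and $Q_{k+1}$ has child types $\tau(Q_k)$ and $\tau(Q_{k+1})$. Hence all the $Q_k$ have the same $t$ and $\lambda$.

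If $j=0$, the clock strictly increases by (C1), so $n\le b^3+3$. In this case the common ends change no digit, by (V3).

Let $j\ge1$. No smaller block inside $Q_k$ has an inner end on the right side of $Q_k$, since one corner of that end would have kind V. So the exceptional case of (V3) occurs on this side exactly at the two cuts of $Q_k$.

Read coordinate $(t,\lambda)$ along the middle third of this side as an integer, with the least significant digit on top. It has $3^{j-1}$ digits in base $b^{3(t+1)}$. Therefore:

> $(*)$ Crossing the common end adds 1 to this integer modulo $B_j^{t+1}$, or 2 if the left end of $Q_k$ is outer. No other digit changes. The clock increases by the overflow.

If $b=1$, every crossing overflows, so $n\le4$.

Let $b>1$. Call a block *transparent* if, in each layer, the vector $y$ on its left side equals the vector $x$ on its right side.

*Claim. A level-$i$ block $P$ of a block $Q$ that does not touch the top of $Q$ has width $W_i$ and is transparent.*

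We use induction on $i$. The case $i=0$ is (C2). Let $i\ge1$. The top of $P$ lies on a cut between two rows of level at least $i$. By Lemma 6(a), it is the bottom of a block of level $i-1$ in the upper row. That block is shorter than the row, so it does not touch the top of $Q$. Hence $P$ has width $W_{i-1}B_{i-1}=W_i$.

The row of index $s$ in $P$ therefore consists of $B_{i-1}^{s+1}$ transparent blocks. If $i=1$, its cuts change nothing. If $i>1$, then by $(*)$ they add exactly $B_{i-1}^{s+1}$ in total, which is zero modulo $B_{i-1}^{s+1}$. This proves the claim.

By the claim, the middle row of $Q_k$ consists of transparent blocks. Its cuts alter only a coordinate of parity $\lambda+1$. So the integer in $(*)$ passes through each $Q_k$ unchanged. Any $B_j^{t+1}$ consecutive crossings thus increase the clock, and $n$ is bounded. ∎

In particular, for $b=1$ every row has three blocks, so boxes of equal rank have equal size.

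**Lemma 8.** *Let $P$ be a model block of level $j+2$. Let $P'$ be the second block in its middle row, and $Q$ the second block in the middle row of $P'$. Ignoring (C4), one can label $P$ so that every model block disjoint from its boundary is a box. This can be done with no flags, or with $Q$ as the only root and no flagged cell outside $Q$.*

*Proof.* Each interior vertex of $P$ is interior to exactly one cut. Give it the kind at which that cut passes. Give kind V to the interior vertices of the vertical sides of $P$, and kind H to its other boundary vertices. By descending induction on rank, an end of a smaller block or row is inner exactly when it is a cut of the parent.

Give each block and row its true corner kinds, level parity and index, where the index of a block is that of its row. Let $\pi$ be the parity of a block's position in its row, counted from 0. Put zero digits on the left side of $P$, and propagate digits and carries to the right by (C2) and $(*)$.

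The clock of a cell is its position in its row. The clock of a larger block is the total overflow to its left in its row. For $b=1$ this is at most 3. For $b>1$ it is at most 1, because the calculation in the claim shows that model blocks are transparent and that each row adds exactly its modulus.

Give $P$ any type with its corner kinds and level parity and no flags. Form all other types and cut labels from the true shapes. Then (S1), (V1)–(V3), (C1) and (C2) hold by construction.

For (V4) and (C3), let $b>1$ and let $R$ be a level-$i$ block not touching the bottom of $P$. Its bottom has length $W_{i+1}$. The cuts of its bottom row, or its interior bottom vertices if $i=0$, divide this into segments of length $W_i$. These segments are the tops of the level-$i$ blocks below. If $t(R)<2$, those blocks lie in a row of index $t(R)+1$. If $t(R)=2$, they form exactly one row of index 0, so the signatures agree.

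To make $Q$ a root, flag each corner of $Q$ in every box that is contained in $Q$ and has that corner. Both ends of $Q$ are inner, so no flag is forced on its parent. No cut inside $Q$ meets a corner of $Q$, so (S2) holds. ∎

### 3.3 Runs

A *step* is a labelled cell with an *entry corner*, the opposite *exit corner*, and one edge of the cell at each of these corners, its entry and exit *doors*. A right edge *faces* any left edge, and a bottom edge faces any top edge, and conversely. Endpoints of facing edges correspond in the obvious way.

A step $s'$ *may follow* $s$ if the exit door of $s$ faces the entry door of $s'$, and the exit corner of $s$ and the entry corner of $s'$ are corresponding endpoints with equal stars. The transition is *regular* if the door stops at that corner and neither step flags that corner.

A *run* is a sequence of steps, each of which may follow the previous one. It is regular if all its transitions are. A regular run is *complete* if it is bi-infinite, or if it is finite and its first entry corner and last exit corner are flagged.

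The *traversal* of a box from a corner is defined recursively. Traverse the child containing that corner, then the next child from the corner just reached, and so on. The number of children is odd, so the traversal finishes at the opposite corner. With doors on the cuts, it is a regular run, provided no smaller box in it is a root. Its first and last doors may be chosen freely.

A run is *coherent* if there is an equivalence relation on the pairs $(n,v)$, where $v$ is a vertex of step $n$, such that:

- **(P1)** each exit corner is equivalent to the next entry corner;
- **(P2)** equivalent vertices have equal stars;
- **(P3)** if two edges face each other and one pair of corresponding endpoints is equivalent, so is the other pair.

A coherent run is not assumed to lie in a plane.

**Proposition 9.** *A complete coherent run that is finite is the traversal of a root. One that is bi-infinite contains traversals of boxes of every rank, and is not periodic.*

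*Proof.* Say that a segment of the run *realises* a box if it is a traversal of that box and all occurrences in it of any one vertex of the box are equivalent.

Suppose the run is divided into segments realising boxes of rank $r$. This holds for $r=0$. If one of the boxes is a root, its entry and exit corners are flagged, so it is the whole run. Suppose none is a root. We construct a division of rank $r+1$. Note that each box is entered at one end and left at the other.

*Step 1. If the exit end of a box $Q$ is inner, there is a next box $Q'$, and its entry end is inner. The two ends face each other and are equivalent vertex by vertex.*

By (S2) the exit corner is unflagged, so the run continues. By regularity the door lies on the exit end of $Q$. The facing door therefore lies on the entry end of $Q'$, and the two ends run from the common corner in the same direction. By (P1) and (P3), their $k$-th vertices are equivalent for as long as both exist. By (P2), these vertices have equal stars.

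If $r$ is even or $b=1$, the two ends have equal length, and the assertion follows. Otherwise, Lemma 6(b) and (S1) show that the entry end of $Q'$ is inner. By Lemma 5(b), each end then finishes at the first V vertex after the common corner. So their lengths agree.

The definitions are symmetric under reversing time, so the same statement holds for an inner entry end.

*Step 2. Forming the next rank.* Group the boxes into maximal chains joined along inner ends. These chains are finite, by Lemma 7 if $r$ is even, and because the index increases downwards if $r$ is odd.

Let $Q_1,\dots,Q_n$ be a chain, listed from the left or from the top. Its union $P$ is a patch. By Step 1, its two extreme ends are outer, so $n\ge2$ by (S1). By Lemma 5, its common ends have cut labels $(\tau(Q_k),\tau(Q_{k+1});\tau_k)$. The conditions on $\pi$ and $t$ force $n$ to be odd.

It remains to show that the $\tau_k$ coincide. Their first components equal the second components of the adjacent $\tau(Q_k)$, so they are all one shape $\sigma$. By (S1), $\sigma$ has an inner end. The corresponding side of $P$ has a constant cut label, as in Lemma 5(b). Every common end stops on this side, so (V2) identifies every $\tau_k$ with the same child type of that label. Thus $P$ is a box of rank $r+1$, and the chain realises it.

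*Conclusion.* A box of rank $r$ has at least $3^r$ cells, so a finite run must eventually give a root. A bi-infinite run never does, so it has divisions of every rank. These divisions are determined by the sequence of steps, since the type of a box can be read on the door between its first two children. A period of the run would therefore preserve every division. This is impossible once $3^r$ exceeds the period. ∎

## 4. Transfer to an arbitrary Cayley graph

A *control graph* is a finite directed graph $\mathcal A$ whose vertices are labelled by steps, such that along each arrow the second step may follow the first. A finite or closed walk in $\mathcal A$ is *drawn* if its steps are read from distinct cells in one labelling of part of $X_b$, with consecutive cells sharing their door.

**Proposition 10.** *Let $G$ be as in Theorem 1, with finite generating set $S$. There are an odd $b$ and an algorithm that converts a control graph $\mathcal A$, over any Wang set on $X_b$, into a tileset for $(G,S)$ with these properties.*

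*(a) A bi-infinite snake gives a bi-infinite walk in $\mathcal A$ whose run is coherent. An ouroboros gives a periodic such walk.*

*(b) Arbitrarily long drawn walks give a bi-infinite snake. A drawn closed walk of length at least 3 gives an ouroboros.*

The proof occupies this section. All its constants depend only on $(G,S)$, apart from a length $\ell$ and quantities defined from it.

### 4.1 Embedding graphs of degree three

Take a coarse embedding $X_a\to G$ with $a\in\{1,3\}$, and send edges to geodesics. Rectangles of height and width $3k$ form a copy of $X_\beta$ in $X_a$, where $\beta=a^{3k}$. Divide each edge of this copy into thirds. The *hub* of a vertex is the union of the thirds incident with it.

As $k\to\infty$, the distances between distinct hubs, between distinct middle thirds, and between a hub and a non-incident middle third tend uniformly to infinity. Fix $k$ so large that all these pairs have disjoint images. Shorten the image of each middle third to a simple path meeting the two hub images only at its endpoints.

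Let $f:X_\beta\to G$ be the restricted coarse embedding, and let $Y\subset X_\beta$ be a subgraph of maximum degree 3. Inside each hub image, join the endpoints of the at most three paths used by $Y$ by a minimal tree. This gives an embedding $\varphi$ of a subdivision of $Y$ in the Cayley graph. There is a constant $C\ge1$, independent of $Y$, such that:

- $f$ is $C$-Lipschitz;
- $d(\varphi(x),f(x))\le C$ for all vertices $x$;
- each edge maps to a path of length at most $C$.

Let $N$ be the size of a ball of radius $C$ in $G$. Fix an integer $M>24\log_2N$.

### 4.2 Comparators

An *$m$-bit comparator* is a ladder with two rails, numbered 0 and 1, and $4m$ rungs. The rungs are grouped in consecutive pairs, and the midpoints of each pair are joined by an edge called a *slot*. A path along either rail can detour through a slot by using two half-rungs.

Encode messages $\mu\in\{0,1\}^m$ by distinct $m$-element sets $E(\mu)$ of slots. Rail 0 *writes* $\mu$ by detouring through the slots in $E(\mu)$. Rail 1 writes $\mu'$ by detouring through the slots not in $E(\mu')$. The two paths are disjoint if and only if $\mu=\mu'$.

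A rectangle of $X_\beta$ contains a subdivided square grid of the same height and width. Fold the ladder into $4M+1$ horizontal passes. For a constant $h_0$ and all large $\ell$, this draws a subdivided $M\ell$-bit comparator $Z$ in a rectangle of height $h_0$ and width $\ell$. Its rails start on the left side and finish on the right, with rail 0 above rail 1 at both places.

For a vertex $x$ of $Z$, let $\bar x$ be the last vertex of the rectangle's top side that is not to the right of $x$. Then $d(x,\bar x)\le\beta h_0$. Put $C_1=C(1+\beta h_0)$, and choose $\rho$ such that
$$d(x,y)>\rho\ \Longrightarrow\ d(f(x),f(y))>4C_1+2C.\tag{1}$$

### 4.3 The layout

Group the cells of $X_\beta$ into *big cells* of height $h=h_0+2\rho+20$ and width $D=2\ell+D_0$. They form a copy of $X_b$, where $b=\beta^h$ is odd and independent of $\ell$. The *host* of an edge of $X_b$ is the big cell below it or to its right.

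Every big cell has the same arrangement. Its upper part holds two copies of $Z$: one for its left edge and, further right, one for its top edge. Their $\rho$-neighbourhoods are disjoint and lie inside the big cell. Below them is a rectangular cycle, the *ring*, which runs just above the bottom along almost the full width.

Each end of each rail is extended by a *lead*. A lead runs horizontally out of the $\rho$-neighbourhood of its comparator and then avoids all such neighbourhoods.

- The leads of both rails numbered 1 go down to the ring of the host.
- The leads of rail 0 of the top edge go up to the ring of the big cell above.
- The leads of rail 0 of the left edge go left, one of them passing over the comparator, and then down to the ring of the left neighbour.

Replace the arc of a ring between the two leads of each rail by those leads and that rail. Each ring now runs along one rail for each of the $b+3$ edges of its big cell.

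We also leave room for a *bridge* across each edge, joining the two rings. It is horizontal for a vertical edge. For a horizontal edge it is vertical and passes to the right of both comparators of the host.

These paths do not cross, and the twenty spare layers suffice for their horizontal parts. Choose the constant $D_0$ large enough that their vertical parts fit and their attachment points on the rings are well separated.

An edge of a comparator that is within distance $\rho$ of any other part of the layout lies within a bounded number of columns of the comparator's left or right side. Call the part of $Z$ in those columns its *collar*. The size of the collar is bounded independently of $\ell$.

### 4.4 Standard comparators

Let $F$ be a $C$-Lipschitz map to $G$ from the top side of the rectangle of $Z$. An *admissible map* $\psi$ assigns to each vertex $x$ of $Z$ a point within distance $C_1$ of $F(\bar x)$. It assigns to each edge a simple path of length between 1 and $C$ joining the images of its endpoints. The paths of two edges at distance at most $\rho$ may meet only at the image of a common endpoint.

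For an edge $e$ of $X_b$, fix a connected subgraph $T_e$ of its host that contains $e$ and the top side of its comparator's rectangle. We make one choice for horizontal edges and one for vertical edges, each with at most $3\ell+O(1)$ edges.

A *datum* for $e$ is a $C$-Lipschitz map $F:T_e\to G$ together with the restriction to the collar of some admissible map, taken up to simultaneous left translation. There are $O(N^{3\ell})$ data. For each datum $\delta$, let $\psi_\delta$ be the lexicographically first admissible map with that datum.

A *decorated star* is a star with a datum on each edge. The *message* of an edge is the pair of decorated stars at its endpoints, with the upper or left one first. It takes at most
$$24\,\ell\log_2N+O_{\mathcal W}(1)$$
bits. Given the input, choose $\ell$ so large that this is at most $M\ell$. A comparator can then transmit a whole message.

### 4.5 The tileset

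Let $\Omega$ be the disc formed by a big cell, its right neighbour and the $b$ big cells below it. Put $C_2=C_1+2C$. Given a map $F$ from the vertices of $\Omega$ to $G$, a *tethered point* is a pair $(x,u)$ with $x\in\Omega$, $u\in G$ and $|u|\le C_2$. It represents $F(x)u$. A *tethered path* is a path in the Cayley graph listed by tethered points whose consecutive first coordinates are within distance $C_2$ in $\Omega$. We list the paths of an admissible map using the vertices $\bar x$.

A *move* consists of the following, up to left translation:

1. A vertex of $\mathcal A$, with decorations of the stars of its step that agree on the edges of the cell.
2. A $C$-Lipschitz map $F:\Omega\to G$ that agrees on $T_e$ with the datum $\delta(e)$, for each edge $e$ of the cell.
3. A tethered path $\gamma$ of length at most $C$ times the number of edges of $\Omega$. Its first point is tethered on the entry door and its last on the exit door.

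For each edge $e$ of the cell, position $\psi_{\delta(e)}$ by $F$, and take the image of this cell's rail writing the message of $e$. We require $\gamma$ to contain these $b+3$ tethered paths, each in either direction, during pairwise disjoint time intervals in its interior.

One move *may follow* another if three conditions hold: there is the corresponding arrow in $\mathcal A$; the decorated stars at the common corner agree; and the last tethered point of the earlier path is the first of the later one, once the doors are identified.

The moves and this relation are computable. A map $F$ is recorded by its increments $F(x)^{-1}F(y)$ along edges. On $\Omega$, the only constraint is that the product around each cell of $X_\beta$ is trivial. We may take $T_e$ to be a tree, so there it has no constraint. Every other condition, including admissibility, compares words whose length is bounded independently of $\ell$ and $\mathcal A$. Thus the algorithm needs only one fixed finite ball of the Cayley graph.

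A *letter* is a move together with one edge of its path. Write $s_q$ for the generator on the letter $q$. The tiles are the pairs $(p,q)$ of consecutive letters, within one move or across an allowed transition. Take all triples $((p,q),(q,r),s_q)$, called *forward*, and their inverses.

Suppose a snake has the tile $(p,q)$ at $g$. A forward edge leaving $g$ goes to $gs_q$, and one entering $g$ comes from $gs_p^{-1}$. By injectivity, the two snake edges at $g$ cannot both leave or both enter. So, after reversing it if necessary, every bi-infinite snake or ouroboros is a concatenation of moves. Conversely, every self-avoiding concatenation of moves gives a snake, after dropping its endpoints if it has any.

### 4.6 Proof of (a)

Write the snake as a bi-infinite concatenation of moves, repeating it periodically if it is an ouroboros. Let $F_n$ be the map of move $n$, in the position given by the snake. Declare $(n,v)$ and $(m,w)$ equivalent if $F_n(v)=F_m(w)$ and their decorated stars are equal. Then (P2) is immediate.

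Consecutive moves give their door the same datum and share a point tethered on it. Their maps therefore agree on the door, which proves (P1).

For (P3), take facing edges of steps $n$ and $m$ with one pair of corresponding endpoints equivalent. They occupy the same place in the same decorated star, so they have the same datum $\delta$. The maps $F_n$ and $F_m$ agree at one vertex of $T_e$ and have the same increments on it, so they agree on all of $T_e$. In particular, the other two endpoints have the same image in $G$.

Moreover, both moves use the same translate of $\psi_\delta$, one on rail 0 and the other on rail 1. They do so during disjoint time intervals of the snake. For an ouroboros, the intervals are also disjoint modulo its length. The two paths are therefore disjoint in $G$, so the messages are equal. Hence the other two endpoints have equal decorated stars. ∎

### 4.7 Proof of (b)

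Place a drawn walk on the big cells. In each of its cells, let $p$ and $q$ be the points where the bridges across the entry and exit doors meet the ring. Let $p^-$ and $q^-$ be points slightly before them in clockwise order, joined by a *chord* through the inside of the original ring. Travel clockwise from $p$ to $q^-$, along the chord to $p^-$, and anticlockwise to $q$. This simple path uses all $b+3$ rails of the ring.

Let $Y$ consist of these paths, the bridges between them, and the comparators of all edges incident with vertices of the cells used. It has maximum degree 3, so §4.1 gives an embedding $\varphi$. On each comparator, $\varphi$ is admissible for $F=f$, and so defines a datum $\delta(e)$. Replace $\varphi$ there by $\psi_{\delta(e)}$. This leaves the collars unchanged.

The new map is still an embedding. The image of an edge at $x$ lies within distance $2C_1+C$ of $f(x)$. By (1), two edges whose images meet are at distance at most $\rho$. If they lie in the same comparator, admissibility applies. Otherwise each lies in a collar or outside all comparators, so both images are unchanged.

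Now let each rail that is used write the message of its edge. The two cells at an edge write the same message, so we obtain a simple path or cycle in $Y$. Its image is a simple path or cycle in the Cayley graph. Cutting it where the bridges cross the doors divides it into moves, with $F=f|_\Omega$.

A drawn closed walk thus gives an ouroboros. Arbitrarily long drawn walks give arbitrarily long snakes, and hence a bi-infinite snake by König's lemma. ∎

## 5. Proofs of the main results

**Proof of Theorem 1.** Take $b$ from Proposition 10.

*Infinite snakes.* Given a Wang set $\mathcal W$ on $X_b$, take empty corner subsets. Let $\mathcal A$ be the graph of all steps and regular transitions.

If $\mathcal W$ tiles $X_b$, superimpose a tiling on the labellings of Lemma 8. The traversals of their boxes are arbitrarily long drawn walks, so there is a bi-infinite snake. Conversely, a bi-infinite snake gives boxes of every rank, by Propositions 10(a) and 9. Then $\mathcal W$ tiles every rectangle. Lemma 4(a) now gives $\Pi^0_1$-hardness.

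This tileset never has an ouroboros, because Proposition 9 excludes periodic runs.

*Ouroboroi.* Given a machine, take $\mathcal W$ and its corner subsets from Lemma 4(b). Form four copies $\mathcal A_i$, $i\in\mathbb Z/4$, of the graph of regular transitions. Add an arrow from $s\in\mathcal A_i$ to $s'\in\mathcal A_{i+1}$ whenever $s'$ may follow $s$, subject to two conditions. For $i=0$, the exit corner of $s$ must be flagged. For $i=3$, the entry corner of $s'$ must be flagged.

An ouroboros gives a periodic walk whose run is coherent. By Proposition 9, the walk cannot stay in one copy, so it goes round all four. A maximal stay in $\mathcal A_0$ is a finite complete coherent run, and hence traverses a root. By Lemma 5(a) and (C4), that rectangle has the prescribed corner tiles. So the machine halts.

Conversely, suppose it halts. Apply Lemma 8 with $j$ large and root $Q$, and let $Q'$ be the next block to the right. Let $U$ and $U'$ be the model blocks whose bottoms are the tops of $Q$ and $Q'$. They have level $j$ if $b=1$, and level $j-1$ otherwise. Tile $Q$ as in Lemma 4(b), and colour all other edges white. Traverse, in order:

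1. $Q$ from top left to bottom right;
2. $Q'$ from bottom left to top right;
3. $U'$ from bottom right to top left;
4. $U$ from top right to bottom left.

This is a drawn closed walk, so there is an ouroboros. ∎

**Proof of Corollary 2.** Inclusions of finitely generated subgroups are coarse embeddings. The hypothesis of Theorem 1 is supplied by the following facts.

- A hyperbolic group that is not virtually free contains a quasi-isometrically embedded $\mathbb H^2$ [BK].
- A proper cocompact CAT(0) space is hyperbolic or contains an isometrically embedded $\mathbb R^2$ [BH, III.H.1.5].
- A virtually polycyclic group that is not virtually cyclic contains a $\mathbb Z$-by-$\mathbb Z$ group, and hence $\mathbb Z^2$.
- A product of two infinite finitely generated groups contains a product of two bi-infinite geodesics.
- A Baumslag–Solitar group contains $\mathbb Z^2$ or some $BS(1,n)$ with $n\ge2$. The latter contains a quasi-isometrically embedded $\mathbb H^2$ [FM].

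The groups in part 1 have solvable word problem, so the two problems lie in $\Pi^0_1$ and $\Sigma^0_1$ by [AB]. Decidability for virtually free groups is also from [AB]. ∎

**Proof of Corollary 3.** We use Kari's argument [K94]. A state consists of a bit and either a tile of §4.5 or a dummy tile. Link $g$ to $gs_q$ if they carry tiles $(p,q)$ and $(q,r)$. Each position has at most one successor and at most one predecessor. The automaton keeps the tiles, and adds to each bit, modulo 2, the bit of its successor if there is one.

Two configurations have the same image exactly when their tiles agree and their bits differ on a union of components of the link graph that have no last vertex. Such a component is an ouroboros or an infinite snake.

The first tileset in the proof of Theorem 1 has no ouroboros. Its automaton is therefore injective exactly when there is no infinite snake, which is $\Sigma^0_1$-hard to decide.

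For the second tileset, two distinct configurations differing at finitely many places have the same image exactly when there is an ouroboros. On an amenable group, such a pair exists exactly when the automaton is not surjective, by the Garden of Eden theorem [CMS]. ∎
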